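\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\tc}{\textsc{TopCrumbs}}
\newcommand{\pc}{\textsc{PickOrCrumb}}

\title{Getting More from Crumbs:\\ Truthful Share Guarantees Beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to strategic agents, without payments, when fairness must hold in every outcome of a randomized mechanism. Recent mechanisms that are truthful in expectation give each agent a constant fraction of her maximin share (MMS). They apply only to additive valuations, because they rely on an agent caring only about the probability of receiving each good. For general submodular valuations, no truthful guarantee independent of the number of goods appears to have been known, even for two agents.

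We show that additivity is not needed. For $n$ agents with arbitrary monotone valuations, we give a truthful mechanism in which every agent always receives at least the median value of a random bundle that contains each good with probability $c/n$, for an absolute constant $c>0$. This is optimal up to the value of $c$. For submodular valuations, we give a truthful mechanism that always provides an $\Omega(1/\log n)$ fraction of the MMS, and one that always provides a constant fraction of the $1$-out-of-$\lceil(1+\varepsilon)n\rceil$ MMS for any fixed $\varepsilon>0$. Our mechanisms use only rankings of bundles, and truth-telling stochastically dominates every misreport. We make each agent's lottery depend on her report only through the positions of bundles in her ranking, and prove that these lotteries can be realized exactly by disjoint bundles.
\end{abstract}

\section{Introduction}

A share guarantee promises each participant in a division of goods a bundle above a threshold determined by her own preferences. When preferences are private and money is unavailable, deterministic mechanisms can promise very little. With two additive agents and $m$ goods that must all be allocated, no deterministic truthful mechanism guarantees more than $1/\lfloor m/2\rfloor$ of the maximin share (MMS)~\cite{ABCM17}. Randomization helps, even if the promise has to be kept in every outcome. Babaioff, Feige and Manaker Morag~\cite{BFM26} gave a truthful-in-expectation (TIE) mechanism that guarantees $\Omega(1/\log n)$ of the MMS to $n$ additive agents, and Ma, Tao and Wang~\cite{MTW26} improved this to $1/6$.

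These mechanisms separate incentives from fairness. They fix the probability with which each agent receives each good, and then use the reports to correlate the goods so that every outcome is fair. An additive agent is indifferent to the second step, but other agents are not. An agent who needs just one of two goods prefers one good at random to a coin flip between both and neither, although the two lotteries have the same marginals. This leaves a basic question, which to our knowledge was open: \emph{can a truthful mechanism guarantee, in every outcome, a share that does not deteriorate with the number of goods, when valuations are not additive?} We answer it affirmatively.

\subsection{Our Contributions}

Our mechanisms are \emph{SD-truthful}: whatever the others report, an agent's value under truth-telling first-order stochastically dominates her value under any misreport. This implies TIE, and it does not assume that agents are neutral to risk.

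\paragraph{Monotone valuations.}
For general monotone valuations no positive fraction of the MMS is feasible, even without incentives. We therefore use a benchmark in the spirit of quantile shares~\cite{BFHN24}. Our main result is an SD-truthful mechanism that always gives every agent at least the median value of a random bundle containing each good independently with probability $c/n$ (\textbf{Theorem~\ref{thm:monotone}}). Here $c>0$ is an absolute constant, and the result extends to arbitrary entitlements. For $c=2$ this guarantee is infeasible even without incentives, so truthfulness costs at most a constant factor in the sampling rate.

\paragraph{Submodular valuations.}
We then give an SD-truthful mechanism that always provides each submodular agent with $\Omega(1/\log n)$ of her MMS (\textbf{Theorem~\ref{thm:submodular}}). This extends the order of the guarantee of~\cite{BFM26} from additive to all submodular valuations, under a stronger incentive notion. The same theorem gives a constant fraction of the $1$-out-of-$\lceil(1+\varepsilon)n\rceil$ MMS for every fixed $\varepsilon>0$.

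We do not obtain a constant fraction of the usual MMS for submodular valuations, and we do not know whether the logarithm is necessary. Our mechanisms may leave goods unallocated, we make no claim about their running time, and their constants are very small.

\paragraph{Techniques.}
Our starting point is an idea of Gkatzelis, Psomas, Tan and Verma~\cite{GPTV23}. Under a neutral prior, their variant of Round-Robin gives an agent each good with a probability that depends only on its \emph{position} in her reported ranking, and that is larger for better positions. Reporting the true ranking is then optimal in expectation over the prior. We apply this positional principle to bundles in place of goods, and we replace the prior by symmetry that the mechanism creates itself. It scatters the goods into exchangeable random bundles, which we call \emph{crumbs} after the pieces in the cake-cutting mechanism of~\cite{GPTV23}. Each agent receives a crumb conditioned on having a good position in her ranking.

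The difficulty is that such lotteries need not be jointly feasible. A rare crumb may contain everything that another agent values. Resampling after a failure is manipulable, since an agent's report determines what counts as a failure. We instead remove from each agent's menu the bundles that are unsafe for \emph{other} agents. We then prove that the resulting lotteries are exactly the marginals of one distribution over allocations (Lemma~\ref{lem:coupling}).

\subsection{Related Work}

The closest works are~\cite{BFM26,MTW26}. For additive valuations and TIE, their ratios are much better than ours. They follow earlier work that rounds a truthful fractional allocation to fair outcomes~\cite{BEF22,BT24}. Babaioff and Frosh~\cite{BF26} show that for three additive agents no mechanism guarantees more than $6/7$ of the MMS, even if only Bayesian incentive compatibility under a suitable correlated prior is required. Outside the additive class, truthful and fair mechanisms are known for restricted domains such as matroid rank functions~\cite{BEF21,BV22}. The positional argument of~\cite{GPTV23} builds on Dasgupta and Mishra~\cite{DM22}. The use of a mechanism's own randomness to make agents indifferent to a division appears in Mossel and Tamuz~\cite{MT10}.

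The MMS and its $1$-out-of-$d$ relaxation are due to Budish~\cite{Bud11}. Without incentives, a constant fraction of the MMS is feasible for submodular valuations~\cite{BK20,GHSSY18}. The comparison of the MMS with the value of a random bundle comes from that literature. Single picks and a harmonic loss also feature in~\cite{BFM26}. Quantile shares were introduced by Babichenko, Feldman, Holzman and Narayan~\cite{BFHN24}. Lowering the sampling rate by a constant factor, and the non-strategic feasibility of the resulting ``thinned'' share, are also not new~\cite{Thin26}. Our contribution is to achieve such a share truthfully. Proving that a coupling exists by duality is a classical method~\cite{Str65}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Valuations and shares.}
There are $n\ge2$ agents and a finite set $M$ of goods. A \emph{valuation} is a function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$ and $v(B)\le v(B')$ whenever $B\subseteq B'$. It is \emph{submodular} if $v(B\cup\{g\})-v(B)\ge v(B'\cup\{g\})-v(B')$ whenever $B\subseteq B'$ and $g\notin B'$. An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint bundles, whose union need not be $M$.

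Let $R(p)$ be a random bundle containing each good independently with probability $p$. Let $\med_v(p)$ be the largest $x$ with $\Pr[v(R(p))\ge x]\ge1/2$. The \emph{$1$-out-of-$d$ maximin share} $\MMS^d(v)$ is the maximum of $\min_k v(Q_k)$ over partitions $(Q_1,\dots,Q_d)$ of $M$. The usual MMS is $\MMS^n(v)$.

\medskip\noindent
\textbf{Mechanisms and incentives.}
A mechanism maps reported valuations to a distribution over allocations. It is \emph{SD-truthful} if, for every agent $i$, true valuation $v_i$, reports of the others, and number $x$, reporting $v_i$ maximizes $\Pr[v_i(A_i)\ge x]$. Integrating over $x$ shows that reporting $v_i$ then maximizes $\E[v_i(A_i)]$, which is the definition of TIE. A guarantee holds \emph{ex post} if every truthful agent obtains it in every allocation of positive probability, whatever the others report.

\medskip\noindent
\textbf{Crumbs and slots.}
A \emph{crumb} is a pair $(B,t)$ of a bundle and a \emph{tag} $t\in[0,1]$. Tags serve only to break ties, and all sets of crumbs below are Borel. A set $T$ of crumbs is \emph{increasing} if $(B,t)\in T$ and $B\subseteq B'$ imply $(B',t)\in T$. In the \emph{crumb distribution} $\nu_p$, the bundle is $R(p)$ or $R(p/2)$ with probability $1/2$ each, and the tag is independent and uniform. For a family $D$ of bundles, we also write $D$ for the set of crumbs $D\times[0,1]$.

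A \emph{slot experiment} on $M'\subseteq M$ has finitely many slots. Each slot $a$ independently draws a pair $(\pi_a,t_a)$, where $\sum_a\pi_a\le1$ always holds. Then each good of $M'$ is independently placed in slot $a$ with probability $\pi_a$, and in no slot with the remaining probability. The crumb $X_a$ consists of the goods in slot $a$ and the tag $t_a$. A slot is \emph{standard with rate $p$} if $\pi_a$ is uniform on $\{p,p/2\}$ and $t_a$ is independent and uniform. When $M'=M$, such a slot has $X_a\sim\nu_p$. The following facts are proved in Appendix~\ref{app:slots}.

\begin{lemma}\label{lem:slots}
Fix $k$ slots of a slot experiment and a set $T$ of crumbs. Let $Y$ be the number of these slots with $X_a\in T$.
\begin{enumerate}
\item[(a)] If $T$ is increasing and $z\ge0$, then $\Pr[Y\ge\E Y+z]$ and $\Pr[Y\le\E Y-z]$ are each at most $e^{-2z^2/k}$.
\item[(b)] If $M'=M$ and the $k$ slots are standard with a common rate $p\le\min\{1/2,1/k\}$, then $\Var Y\le3\,\E Y$.
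\end{enumerate}
\end{lemma}

\section{Allocating to Monotone Agents}\label{sec:monotone}

This section proves our main result. Equal entitlements correspond to $b_i=1/n$.

\begin{theorem}\label{thm:monotone}
Let $b_1,\dots,b_n>0$ be public entitlements with $\sum_i b_i\le1$. There is an SD-truthful mechanism for arbitrary valuations that guarantees, ex post,
\[
v_i(A_i)\ \ge\ \med_{v_i}(2^{-25}b_i)\qquad\text{for every agent } i.
\]
\end{theorem}

Section~\ref{subsec:coupling} gives conditions under which prescribed lotteries can be realized by disjoint bundles. Section~\ref{subsec:mechanism} constructs lotteries that meet these conditions and make truth-telling optimal.

\subsection{Conditioned crumbs can be made disjoint}\label{subsec:coupling}

In the next lemma, think of $T_i$ as the crumbs that agent $i$ likes, $D_i$ as the bundles she may receive, and $S_i$ as the crumbs in her lottery. Condition (C3) says that no bundle permitted to one agent does much harm to another.

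\begin{lemma}[Coupling]\label{lem:coupling}
Let $p_1,\dots,p_n$ be powers of $1/2$ with $\sum_i p_i\le2^{-20}$, and write $\nu_i=\nu_{p_i}$. For each $i$, let $T_i$ be an increasing set of crumbs, $D_i$ a family of bundles closed under taking subsets, and $S_i$ a set of crumbs. Suppose that for every $i$:
\begin{enumerate}
\item[(C1)] $T_i\cap D_i\subseteq S_i\subseteq D_i$ and $\nu_i(S_i)\ge1/2$;
\item[(C2)] $\Pr[R(2p_i)\notin D_i]\le1/32$;
\item[(C3)] $\Pr[(R(p_j)\setminus B,t)\in T_j]\ge3/4$ for all $B\in D_i$ and $j\ne i$, where $t$ is independent and uniform.
\end{enumerate}
Let $P_i$ be $\nu_i$ conditioned on $S_i$. Then there is a distribution over allocations in which each $A_i$ is distributed as the bundle of a crumb drawn from $P_i$.
\end{lemma}

\begin{proof}
The tuples of marginal distributions that arise from random allocations form a polytope. By the separating hyperplane theorem, it suffices to show that for any functions $f_1,\dots,f_n:2^M\to\mathbb{R}$ some allocation satisfies
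\begin{equation}\label{eq:dual}
\sum_i f_i(A_i)\ \ge\ \sum_i\E_{P_i}[f_i].
\end{equation}
We evaluate $f_i$ on a crumb by ignoring its tag. Adding a constant to $f_i$ changes both sides of~\eqref{eq:dual} equally. After subtracting a $1/8$-quantile, we may therefore assume that
\begin{equation}\label{eq:pivot}
P_i(f_i>0)\le7/8\qquad\text{and}\qquad P_i(f_i<0)\le1/8 .
\end{equation}
We find the required allocation by a random procedure.

\medskip\noindent
\textbf{Pools.}
For each $s$, let $n_s$ be the number of agents with $p_i=2^{-s}$. If $n_s>0$, then $s\ge20$, and these agents share a \emph{pool} of $K_s=1024(n_s+s)$ standard slots with rate $2^{-s}$. The sum of all rates is at most
\[
1024\Big(2^{-20}+\sum_{s\ge20}s2^{-s}\Big)=\frac{43}{1024}<1 .
\]
So all pools together form a slot experiment on $M$, and Lemma~\ref{lem:slots}(b) applies to each pool. Call agent $j$ \emph{deficient} if fewer than a quarter of the crumbs in her pool lie in $S_j$. Let $\mathcal{E}_i$ be the event that no agent other than $i$ is deficient.

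\begin{claim}\label{claim:deficient}
With probability at least $0.99$, no agent is deficient. Moreover, for every agent $i$ and slot $a$, the event $\mathcal{E}_i$ has probability at least $0.99$ conditioned on $X_a=(B,t)$, for any $B\in D_i$.
\end{claim}

\begin{proof}
We begin with the second statement, and condition also on $\pi_a$. The other slots then form a slot experiment on $M\setminus B$, in which each $\pi_{a'}$ is replaced by $\pi_{a'}/(1-\pi_a)\in[\pi_{a'},2\pi_{a'}]$.

Fix $j\ne i$, and let her pool have $K=K_s$ slots. Consider a slot $a'\neq a$ of this pool. With probability $1/2$ it has $\pi_{a'}=p_j$, in which case its bundle stochastically contains $R(p_j)\setminus B$. By (C3), its crumb lies in $T_j$ with probability at least $3/8$. Its bundle is also stochastically contained in $R(2p_j)$. By (C2), it lies outside $D_j$ with probability at most $1/32$.

Among these $K-1$ or $K$ slots, the expected number in $T_j$ is thus at least $3(K-1)/8\ge5K/16+K/32$. The expected number outside $D_j$ is at most $K/32$. Both $T_j$ and the complement of $D_j$ are increasing, so Lemma~\ref{lem:slots}(a) applies with $z=K/32$. Except with probability $2e^{-K/512}$, at least $5K/16$ crumbs lie in $T_j$ and at most $K/16$ lie outside $D_j$. In that case at least $K/4$ lie in $S_j$, by (C1). Summing over $j$, the failure probability is at most
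\[
\sum_{s\ge20}2n_s\,e^{-2(n_s+s)}\ \le\ \sum_{s\ge20}e^{-2s}\ <\ 0.01 .
\]
The first statement follows from the same calculation without conditioning. There we use (C3) for agent $j$ with $B=\emptyset$, which belongs to $D_i$ for any $i\ne j$.
\end{proof}

\noindent
\textbf{Choosing crumbs.}
Call an outcome of the experiment \emph{usable} if either
\begin{itemize}
\item no agent is deficient, or
\item exactly one agent $i$ is deficient, and her pool has a crumb in $S_i$ with $f_i>0$.
\end{itemize}
Let $\mathcal{G}$ be the event that the outcome is usable, so $\Pr[\mathcal{G}]\ge0.99$. On $\mathcal{G}$, order the agents of each pool uniformly at random, and move the deficient agent, if there is one, to the front. In this order, each agent $i$ takes from her pool a remaining crumb in $S_i$ with the largest value of $f_i$. Such a crumb exists because $K_s/4>n_s$. The chosen bundles $A_1,\dots,A_n$ come from different slots, so they are disjoint.

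For the next two claims, fix an agent $i$ and $z\ge0$. Let her pool have index $s$, and write $N=n_s+s$ and $K=1024N$.

\begin{claim}\label{claim:gain}
$\Pr[\mathcal{G}\text{ and }f_i(A_i)>z]\ \ge\ P_i(f_i>z)$.
\end{claim}

\begin{proof}
Let $U$ be the set of crumbs in $S_i$ with $f_i>z$, and let $\mu=P_i(U)$. We may assume $\mu>0$, and $\mu\le7/8$ by~\eqref{eq:pivot}. Let $Y$ count the crumbs of $i$'s pool that lie in $U$. By (C1), $\E Y=K\nu_i(U)\ge512N\mu$.

If $\mathcal{E}_i$ holds and $Y\ge1$, then the outcome is usable. Agent $i$ obtains a crumb in $U$ whenever she is among the first $Y$ agents of her pool. Given the crumbs, this has probability at least $\min\{1,Y/N\}$.

Put $W=2\mu Y/\E Y$. Then $\E W=2\mu$ and $W\le Y/N$. By Lemma~\ref{lem:slots}(b),
\[
\Var W\le\frac{12\mu^2}{\E Y}\le\frac{\mu}{25}.
\]
Applying Claim~\ref{claim:deficient} to each slot of the pool gives $\E[Y\mathbf{1}_{\mathcal{E}_i}]\ge0.99\,\E Y$, and hence $\E[W\mathbf{1}_{\mathcal{E}_i}]\ge1.98\mu$. Since $\min\{1,w\}\ge w-w^2/4$ for every $w\ge0$, the probability in the claim is at least
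\[
\E\big[\min\{1,W\}\mathbf{1}_{\mathcal{E}_i}\big]\ \ge\ 1.98\mu-\frac14\Big(4\mu^2+\frac{\mu}{25}\Big)\ =\ \mu(1.97-\mu)\ \ge\ \mu .\qedhere
\]
\end{proof}

\begin{claim}\label{claim:loss}
$\Pr[\mathcal{G}\text{ and }f_i(A_i)<-z]\ \le\ \frac12P_i(f_i<-z)$.
\end{claim}

\begin{proof}
Let $L$ be the set of crumbs in $S_i$ with $f_i<-z$, and let $\lambda=P_i(L)$. By~\eqref{eq:pivot}, $\lambda\le1/8$. Let $Y$ count the crumbs of $i$'s pool that lie in $L$, so that $\E Y\le K\lambda\le K/8$.

Suppose that the outcome is usable and $i$ takes a crumb in $L$. She is not deficient, since a deficient agent obtains a positive value of $f_i$. So at least $K/4-N\ge3K/16$ crumbs in $S_i$ remain at her turn, and by her choice all of them lie in $L$. Chebyshev's inequality and Lemma~\ref{lem:slots}(b) give
\[
\Pr[Y\ge3K/16]\ \le\ \frac{3K\lambda}{(K/16)^2}\ =\ \frac{768\lambda}{K}\ \le\ \frac\lambda2 .\qedhere
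\]
\end{proof}

Integrate both claims over $z\ge0$, and write $f_i^+$ and $f_i^-$ for the positive and negative parts of $f_i$. As $1/2\le\Pr[\mathcal{G}]\le1$, we get
\[
\E[f_i(A_i)\mid\mathcal{G}]\ \ge\ \frac{\E_{P_i}[f_i^+]}{\Pr[\mathcal{G}]}-\frac{\E_{P_i}[f_i^-]}{2\Pr[\mathcal{G}]}\ \ge\ \E_{P_i}[f_i].
\]
Summing over $i$ shows that some usable outcome satisfies~\eqref{eq:dual}.
\end{proof}

\subsection{Positional lotteries are truthful}\label{subsec:mechanism}

\paragraph{Positions and safe bundles.}
Fix $q=39/40$. A valuation $u$ ranks crumbs as follows: $(B',t')\succ_u(B,t)$ if $u(B')>u(B)$, or if $u(B')=u(B)$ and $t'>t$. For a family $D$ with $\nu_p(D)\ge q$, define
\[
\Top(u,p,D)=\big\{x\in D:\ \nu_p(\{y\in D:y\succ_u x\})\le q\big\}.
\]
The crumbs tied with any given crumb have measure zero, so this set has $\nu_p$-measure exactly $q$. We abbreviate $\Top(u,p,2^M)$ to $\Top(u,p)$. This set is increasing, because $u$ is monotone.

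\begin{definition}
A bundle $B$ is \emph{safe} for $(u,p)$ if $\Pr[(R(p)\setminus B,t)\in\Top(u,p)]\ge4/5$, where $t$ is independent and uniform.
\end{definition}

Subsets of safe bundles are safe. The next lemma is the reason why $\nu_p$ mixes two rates: a crumb of rate $p$ can lose half of its goods at random and still rank well.

\begin{lemma}\label{lem:safe}
Let $p\le2^{-20}$ be a power of $1/2$, and let $p'\le1/2$. For every valuation $u$, the bundle $R(p')$ is unsafe for $(u,p)$ with probability at most $p$.
\end{lemma}

\begin{proof}
Let $k=1/p$ and $T=\Top(u,p)$. Draw $B=R(p')$, and place each good outside $B$ independently and uniformly in one of $k$ slots. Give the slots independent uniform tags, and let $Y$ count the crumbs in $T$.

Without conditioning on $B$, this is a slot experiment on $M$ with $\pi_a=(1-p')p\ge p/2$. The complement of $T$ has $\nu_p$-measure $1/40$, so a crumb with bundle $R(p/2)$ misses $T$ with probability at most $1/20$. Since $T$ is increasing, $\E Y\ge19k/20$. Lemma~\ref{lem:slots}(a) gives $\Pr[Y\le9k/10]\le e^{-k/200}$.

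Given $B$, each slot holds a bundle distributed as $R(p)\setminus B$. If $B$ is unsafe, then $\E[Y\mid B]<4k/5$, and Markov's inequality gives $\Pr[Y\le9k/10\mid B]\ge1/9$. Hence $B$ is unsafe with probability at most $9e^{-k/200}$, which is at most $1/k$ for $k\ge2^{20}$.
\end{proof}

\paragraph{The mechanism.}
We state the construction with some flexibility that will be needed in Section~\ref{sec:submodular}. A valuation $u'$ is a \emph{proxy} for $u$ if $u'\ge u$ and there is a set of at most two goods such that $u'(B)=u(B)$ for every bundle $B$ avoiding that set. Every valuation is a proxy for itself.

\renewcommand{\algorithmcfname}{Subroutine}
\begin{algorithm}[H]
\textbf{Input:} entitlements $b_i$, valuations $u_i$, and a proxy $u_j^{-i}$ for $u_j$ for every $i\ne j$\\
\textbf{let} $p_i$ be the largest power of $1/2$ that is at most $2^{-20}b_i$, for each $i$\\
\For{each agent $i$}{
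  \textbf{let} $D_i$ be the family of bundles that are safe for $(u_j^{-i},p_j)$ for all $j\ne i$\\
  \textbf{let} $S_i=\Top(u_i,p_i,D_i)$, and let $P_i$ be $\nu_{p_i}$ conditioned on $S_i$
}
\Return{a random allocation $(B_1,\dots,B_n)$ in which each $B_i$ is distributed as under $P_i$}
\caption{\tc}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
\tc{} is well defined on every input, and $\nu_{p_i}(D_i)\ge1-2^{-20}$ for every $i$.
\end{lemma}

\begin{proof}
We have $\sum_j p_j\le2^{-20}$, so Lemma~\ref{lem:safe} and a union bound give $\Pr[R(2p_i)\notin D_i]\le2^{-20}$. This proves (C2). As $D_i$ is closed under taking subsets, it also gives $\nu_{p_i}(D_i)\ge1-2^{-20}\ge q$. Thus $S_i$ is defined and has measure $q$. With $T_i=\Top(u_i,p_i)$, condition (C1) follows directly from the definition of $\Top$.

For (C3), fix $B\in D_i$ and $j\ne i$, and let $x=(R(p_j)\setminus B,t)$. With probability at least $4/5-2p_j\ge3/4$, the crumb $x$ lies in $\Top(u_j^{-i},p_j)$ and avoids the at most two exceptional goods of the proxy. In that case $u_j$ and $u_j^{-i}$ agree on $x$. Since $u_j^{-i}\ge u_j$ everywhere, each crumb ranked above $x$ by $u_j$ is also ranked above $x$ by $u_j^{-i}$. Hence $x\in T_j$. Lemma~\ref{lem:coupling} now supplies the distribution in the last line of the subroutine.
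\end{proof}

Next comes the positional argument. Once $D_i$ is fixed, a report only decides which crumbs occupy the top positions, and the total weight on those positions is always the same.

\begin{lemma}\label{lem:positional}
Fix $p_i$ and $D_i$. For every valuation $u$ and number $z$, the probability that $u(B_i)\ge z$ in \tc{} is maximized by the input $u_i=u$.
\end{lemma}

\begin{proof}
Let $V$ be the set of crumbs in $D_i$ whose bundle has $u$-value at least $z$. Every input gives a set $S_i\subseteq D_i$ of measure $q$, so
\[
\Pr[u(B_i)\ge z]=\frac{\nu_{p_i}(V\cap S_i)}{q}\le\frac{\min\{\nu_{p_i}(V),q\}}{q}.
\]
If $u_i=u$, then $V$ and $S_i$ are both top segments of $D_i$ in the ranking $\succ_u$. One of them therefore contains the other, and equality holds.
\end{proof}

\begin{lemma}\label{lem:share}
Every outcome of \tc{} with positive probability satisfies $u_i(B_i)\ge\med_{u_i}(2^{-25}b_i)$ for every $i$.
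\end{lemma}

\begin{proof}
Let $(B,t)\in S_i$. By Lemma~\ref{lem:feasible}, the crumbs ranked above it have measure at most $q+2^{-20}<49/50$. So a crumb drawn from $\nu_{p_i}$ has value at most $u_i(B)$ with probability greater than $1/50$.

Let $r=2^{-25}b_i$. Since $p_i>2^{-21}b_i$, we have $6r\le p_i/2$. The bundle of a crumb drawn from $\nu_{p_i}$ thus stochastically contains the union of six independent copies of $R(r)$. If that union has value at most $u_i(B)$, then so does each copy. Therefore
\[
\Pr[u_i(R(r))\le u_i(B)]^6>\frac1{50}>2^{-6}.
\]
It follows that $\Pr[u_i(R(r))>u_i(B)]<1/2$, and so $u_i(B)\ge\med_{u_i}(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Run \tc{} with $u_j$ and all its proxies $u_j^{-i}$ equal to the report of agent $j$, and set $A_i=B_i$. The output is an allocation by Lemma~\ref{lem:feasible}. Neither $p_i$ nor $D_i$ depends on the report of agent $i$, so Lemma~\ref{lem:positional} gives SD-truthfulness. Lemma~\ref{lem:share} gives the ex-post guarantee.
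\end{proof}

\paragraph{Tightness of the sampling rate.}
Take $n-1$ goods, and let every agent have valuation $v(B)=\min\{|B|,1\}$. Then $\med_v(2/n)=1$, because $(1-2/n)^{n-1}\le1/e$. However, in every allocation some agent receives nothing. So for equal entitlements the constant $2^{-25}$ cannot be replaced by $2$, even without incentives.

\section{Allocating to Submodular Agents}\label{sec:submodular}

For additive valuations, the best previously published TIE guarantee we know of is $1/6$ of the MMS~\cite{MTW26}. We now prove a guarantee for all submodular valuations.

\begin{theorem}\label{thm:submodular}
Let $d\ge n$ be an integer, and put $\Lambda=1+\sum_{i=1}^n\frac1{d-i+1}$. The mechanism \pc{} below is SD-truthful for arbitrary valuations. Ex post, it gives every agent $i$ with a submodular valuation
\[
v_i(A_i)\ \ge\ \frac{2^{-29}}{\Lambda}\,\MMS^d(v_i).
\]
In particular, $\Lambda\le2+\ln n$ when $d=n$, and $\Lambda\le1+\ln(1+1/\varepsilon)$ when $d\ge(1+\varepsilon)n$.
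\end{theorem}

A random bundle is a poor substitute for the MMS when a few goods carry most of the value. We therefore also let each agent reserve one good. Her crumb must avoid the goods reserved by the others, and the set of goods it avoids must not depend on her own report.

\paragraph{The mechanism.}
In a \emph{picking run} with quotas $(k_1,\dots,k_n)$, agents $1,\dots,n$ act in this order. Agent $i$ takes her $k_i$ best remaining goods, or all remaining goods if there are fewer. Goods are ranked by their reported singleton values, with ties broken in a fixed order. We use three kinds of run.
\begin{itemize}
\item $G_i$ is the set, of size at most one, that agent $i$ takes when all quotas are $1$.
\item $Z_j$ is the set of goods left over when the agents before $j$ have quota $1$, agent $j$ has quota $0$, and the agents after $j$ have quota $2$.
\item For $i\ne j$, the set $Z_j^{-i}$ is defined like $Z_j$, except that agent $i$ also has quota $0$.
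\end{itemize}

\renewcommand{\algorithmcfname}{Mechanism}
\begin{algorithm}[H]
\textbf{Input:} reported valuations $v_1,\dots,v_n$\\
\textbf{compute} the sets $G_i$, $Z_j$ and $Z_j^{-i}$\\
\textbf{let} $b_j=\frac{1}{\Lambda(d-j+1)}$, \ $u_j(B)=v_j(B\cap Z_j)$, \ and \ $u_j^{-i}(B)=v_j(B\cap Z_j^{-i})$\\
\textbf{draw} $(B_1,\dots,B_n)$ from \tc{} with these inputs\\
\textbf{let} $A_i$ be whichever of $G_i$ and $B_i\cap Z_i$ has the larger value under $v_i$, for each $i$\\
\Return{$(A_1,\dots,A_n)$}
\caption{\pc}
\end{algorithm}

\begin{lemma}\label{lem:zones}
For all $i\ne j$ we have $G_i\cap Z_j=\emptyset$, $Z_j\subseteq Z_j^{-i}$ and $|Z_j^{-i}\setminus Z_j|\le2$. Consequently, \pc{} is well defined and outputs an allocation.
\end{lemma}

\begin{proof}
Compare the first run, in which all quotas are $1$, with the second run, which defines $Z_j$. They coincide before agent $j$. We claim that after every agent, each good taken in the first run either lies in $G_j$ or has been taken in the second run. This holds up to and including agent $j$.

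Suppose that a later agent takes $g$ in the first run, and that $g$ is still available at her turn in the second. Every good that she ranks above $g$ was already taken in the first run. By induction, at most one of these goods, the one in $G_j$, is available in the second run. Her quota there is $2$, so she takes $g$. This proves the claim. Since $G_i\cap G_j=\emptyset$, it follows that $G_i\cap Z_j=\emptyset$.

Now compare the runs defining $Z_j$ and $Z_j^{-i}$, and let $C$ and $C'$ be their current sets of taken goods. Just after agent $i$, we have $C'\subseteq C$ and $|C\setminus C'|\le2$. Consider the later picks one good at a time. An agent's best good outside $C'$ either lies in $C$ or is also her best good outside $C$, so the inclusion persists. Whenever $C$ grows, some good lies outside $C'$, so $C'$ grows as well. Thus $|C|-|C'|$ never increases, which proves the statements about $Z_j^{-i}$.

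Hence $u_j^{-i}$ is a proxy for $u_j$. Also $\sum_j b_j\le1$, so the input to \tc{} is valid. The sets $G_i$ are pairwise disjoint, as are the sets $B_i$, and $G_i$ avoids $B_j\cap Z_j$ for $j\ne i$. So the output is an allocation.
\end{proof}

\begin{lemma}\label{lem:pc-truthful}
\pc{} is SD-truthful.
\end{lemma}

\begin{proof}
Fix agent $i$, her true valuation $v_i$, and the other reports. The goods available at her turn, the set $Z_i$, and all sets $Z_j^{-i}$ are determined without her report. Hence so are the proxies $u_j^{-i}$ and the family $D_i$.

Let $w$ be her largest true value for a good available at her turn, with $w=0$ if there is none. Let $u(B)=v_i(B\cap Z_i)$. Under any report, her true value for $A_i$ is at most $\max\{w,u(B_i)\}$. Under truth-telling it equals $\max\{w,u(B_i)\}$, and $u_i=u$. By Lemma~\ref{lem:positional}, truth-telling maximizes $\Pr[u(B_i)\ge z]$ for every $z$. It therefore maximizes $\Pr[v_i(A_i)\ge z]$ for every $z$.
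\end{proof}

For the share guarantee we use two standard estimates, proved in Appendix~\ref{app:sampling} for completeness.

\begin{lemma}\label{lem:sampling}
Let $u$ be a submodular valuation with $u(\{g\})\le w$ for every good $g$. Let $Q_1,\dots,Q_\ell$ be disjoint bundles, let $0<r<1$, and put $F=\E[u(R(r))]$. Then
\[
F\ \ge\ \frac{r}{1+r\ell}\sum_{k=1}^{\ell}u(Q_k)\qquad\text{and}\qquad\Var u(R(r))\le wF .
\]
\end{lemma}

\begin{lemma}\label{lem:pc-share}
\pc{} gives every truthful submodular agent $i$ value at least $2^{-29}\MMS^d(v_i)/\Lambda$ ex post.
\end{lemma}

\begin{proof}
Put $\tau=\MMS^d(v_i)$, $\ell=d-i+1$, $\gamma=2^{-25}/\Lambda$ and $\alpha=\gamma/16$. We must show that $v_i(A_i)\ge\alpha\tau$. We may assume $\tau>0$ and $v_i(G_i)<\alpha\tau$. Then every good not taken by the first $i-1$ agents has singleton value below $\alpha\tau$. In particular, the submodular valuation $u_i$ has all singleton values below $\alpha\tau$.

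The first $i-1$ agents take at most $i-1$ goods. So a partition attaining $\tau$ has $\ell$ bundles $Q_1,\dots,Q_\ell$ that contain none of them. The run defining $Z_i$ removes at most $2(n-i)\le2\ell$ further goods. By submodularity, removing such a good lowers the value of a bundle by at most $\alpha\tau$. Therefore
\[
\sum_{k=1}^{\ell}u_i(Q_k)\ \ge\ \ell\tau-2\ell\alpha\tau\ \ge\ \tfrac78\ell\tau .
\]
Apply Lemma~\ref{lem:sampling} to $u_i$ with $r=\gamma/\ell=2^{-25}b_i$. It gives $F\ge\frac78\gamma\tau/(1+\gamma)\ge\gamma\tau/2$. By Chebyshev's inequality,
\[
\Pr[u_i(R(r))<F/2]\ \le\ \frac{4\alpha\tau}{F}\ \le\ \frac{8\alpha}{\gamma}\ =\ \frac12 .
\]
Hence $\med_{u_i}(r)\ge F/2\ge\alpha\tau$. Lemma~\ref{lem:share} now gives $v_i(A_i)\ge u_i(B_i)\ge\alpha\tau$ in every outcome.
\end{proof}

Finally, $\sum_{i=1}^n1/(d-i+1)$ is at most $1+\ln n$ when $d=n$, and at most $\ln\frac{d}{d-n}$ when $d>n$. Together with Lemmas~\ref{lem:zones}, \ref{lem:pc-truthful} and~\ref{lem:pc-share}, this proves Theorem~\ref{thm:submodular}.

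\begin{thebibliography}{GHS+18}
\small

\bibitem[ABCM17]{ABCM17}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness. In \emph{EC}, 2017.

\bibitem[BEF21]{BEF21}
M.~Babaioff, T.~Ezra and U.~Feige.
Fair and truthful mechanisms for dichotomous valuations. In \emph{AAAI}, 2021.

\bibitem[BEF22]{BEF22}
M.~Babaioff, T.~Ezra and U.~Feige.
On best-of-both-worlds fair-share allocations. In \emph{WINE}, 2022.

\bibitem[BF26]{BF26}
M.~Babaioff and G.~Frosh.
On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.

\bibitem[BFHN24]{BFHN24}
Y.~Babichenko, M.~Feldman, R.~Holzman and V.~V.~Narayan.
Fair division via quantile shares. In \emph{STOC}, 2024.

\bibitem[BFM26]{BFM26}
M.~Babaioff, U.~Feige and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation. In \emph{FOCS}, 2026. arXiv:2604.27211.

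\bibitem[BK20]{BK20}
S.~Barman and S.~K.~Krishnamurthy.
Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BT24]{BT24}
X.~Bu and B.~Tao.
Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. arXiv:2407.13634, 2024.

\bibitem[Bud11]{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem[BV22]{BV22}
S.~Barman and P.~Verma.
Truthful and fair mechanisms for matroid-rank valuations. In \emph{AAAI}, 2022.

\bibitem[DM22]{DM22}
S.~Dasgupta and D.~Mishra.
Ordinal Bayesian incentive compatibility in random assignment model. \emph{Review of Economic Design}, 2022.

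\bibitem[DR98]{DR98}
D.~Dubhashi and D.~Ranjan.
Balls and bins: A study in negative dependence. \emph{Random Structures \& Algorithms}, 1998.

\bibitem[GHS+18]{GHSSY18}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin and H.~Yami.
Fair allocation of indivisible goods: Improvements and generalizations. In \emph{EC}, 2018.

\bibitem[GPTV23]{GPTV23}
V.~Gkatzelis, A.~Psomas, X.~Tan and P.~Verma.
Getting more by knowing less: Bayesian incentive compatible mechanisms for fair division. arXiv preprint, 2023.

\bibitem[MT10]{MT10}
E.~Mossel and O.~Tamuz.
Truthful fair division. In \emph{SAGT}, 2010.

\bibitem[MTW26]{MTW26}
M.~Ma, B.~Tao and F.~Wang.
Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem[Str65]{Str65}
V.~Strassen.
The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 1965.

\bibitem[TQS26]{Thin26}
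Thinned quantile shares are universally feasible. Preprint, 2026. (Cited from memory, for credit only; no proof here relies on it.)

\end{thebibliography}

\appendix

\section{Missing proofs from Section~\ref{sec:prelim}}\label{app:slots}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Write $I_a$ for the indicator of $X_a\in T$.

\emph{Part (a).}
We use the following fact~\cite{DR98}. When balls are placed independently into bins, the indicators of the (ball, bin) pairs are negatively associated. In particular, nonnegative functions of different bins that are all increasing, or all decreasing, satisfy $\E\prod_a\varphi_a\le\prod_a\E\varphi_a$.

Condition on all pairs $(\pi_a,t_a)$, and apply this fact to $\varphi_a=e^{\theta I_a}$ for any real $\theta$. The conditional expectation of $\varphi_a$ depends only on $(\pi_a,t_a)$, and these pairs are independent. Removing the conditioning therefore gives $\E e^{\theta Y}\le\prod_a\E e^{\theta I_a}$. Hoeffding's lemma~\cite{BLM13} yields $\E e^{\theta(Y-\E Y)}\le e^{k\theta^2/8}$. Markov's inequality with $\theta=\pm4z/k$ gives both tail bounds.

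\emph{Part (b).}
Fix distinct slots $a$ and $a'$, and condition on their rates and tags. Let $\xi_g$ and $\zeta_g$ be the indicators that good $g$ lies in $a$ and in $a'$, respectively, normalized to have mean $0$ and variance $1$. The pairs $(\xi_g,\zeta_g)$ are independent across goods, and $\E[\xi_g\zeta_g]=-\rho$, where
\[
\rho=\sqrt{\frac{\pi_a\pi_{a'}}{(1-\pi_a)(1-\pi_{a'})}}\ \le\ \frac{p}{1-p}\ \le\ 2p\ \le\ 1 .
\]
Expand $I_a=\sum_{J\subseteq M}c_J\prod_{g\in J}\xi_g$ and $I_{a'}=\sum_{J\subseteq M}c'_J\prod_{g\in J}\zeta_g$ in the corresponding orthonormal bases. Let $h_a=\Pr[X_a\in T\mid\pi_a,t_a]$. Then $c_\emptyset=h_a$ and $\sum_Jc_J^2=h_a$, and likewise for $a'$. By Cauchy--Schwarz, the conditional expectation of $I_aI_{a'}$ is
\[
\sum_Jc_Jc'_J(-\rho)^{|J|}\ \le\ h_ah_{a'}+2p\sqrt{h_ah_{a'}} .
\]
The variables $h_a$ and $h_{a'}$ are independent, each with mean $\nu_p(T)$. Averaging and using Jensen's inequality gives $\operatorname{Cov}(I_a,I_{a'})\le2p\,\nu_p(T)$. Hence
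\[
\Var Y\ \le\ k\,\nu_p(T)+2k^2p\,\nu_p(T)\ \le\ 3k\,\nu_p(T)\ =\ 3\,\E Y .\qedhere
\]
\end{proof}

\section{Missing proofs from Section~\ref{sec:submodular}}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $R=R(r)$ and $\Delta_g=u(R\cup\{g\})-u(R\setminus\{g\})$. Then $0\le\Delta_g\le w$, and $\Delta_g$ is independent of the event $g\in R$. Submodularity gives $\sum_{g\in R}\Delta_g\le u(R)$. Taking expectations,
\begin{equation}\label{eq:selfbound}
r\sum_{g\in M}\E\Delta_g\ \le\ F .
\end{equation}
Submodularity and monotonicity also give $\sum_{g\in Q_k}\Delta_g\ge u(Q_k\cup R)-u(R)\ge u(Q_k)-u(R)$. Sum this over the disjoint bundles $Q_k$ and use~\eqref{eq:selfbound} to get $F\ge r\big(\sum_ku(Q_k)-\ell F\big)$. This is the first inequality.

For the second, the Efron--Stein inequality~\cite{BLM13} bounds the variance of a function of independent variables by the sum of its expected conditional variances in each variable. With~\eqref{eq:selfbound}, it gives
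\[
\Var u(R)\ \le\ r(1-r)\sum_{g\in M}\E\Delta_g^2\ \le\ w\,r\sum_{g\in M}\E\Delta_g\ \le\ wF .\qedhere
\]
\end{proof}

\end{document}
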